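\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}{\frac{1}{2\pi}\int_{-\pi}^{\pi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Dithered Delta-Sigma Quantization Achieves the Gaussian Multiple-Description Region for Every Tree of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiple-description (MD) coding with any number of descriptions, when the sets of descriptions seen by the receivers form a tree, i.e.\ any two of them are nested or disjoint. We determine the entire rate-distortion region for every stationary Gaussian source, scalar or vector, under covariance distortion constraints. For general trees, only the minimum sum rate of a memoryless source was previously known. We further show that every point of the region is approached by dithered Delta-Sigma quantization with time-invariant filters and memoryless entropy coding. No time-sharing, source splitting or binning is used, even when the rates are unequal. The tree condition is sharp: if each description has a receiver of its own and the receivers do not form a tree, then the rate loss of the scheme is unbounded.
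\end{abstract}

\section{Introduction and Motivation}
\IEEEPARstart{A}{} Delta-Sigma quantizer takes more samples of a signal than are needed to represent it, and feeds its quantization errors back through a filter. The surplus samples provide redundancy, and the filter decides how the errors in different samples are correlated. These are also the two ingredients of multiple-description (MD) coding~\cite{egc}. There, a source is encoded into $K$ descriptions, each receiver obtains a subset of them, and one asks which rates are compatible with prescribed distortions at the receivers.

{\O}stergaard and Zamir~\cite{oz} made this connection precise. They proved that twofold oversampling, noise shaping and dithered lattice quantization achieve Ozarow's bound~\cite{ozarow} for two balanced descriptions of a white Gaussian source. They sketched a version with $K$ descriptions, whose optimality they left open, and they pointed to unequal rates as an obstacle. The scheme was later extended to two balanced descriptions of a colored source~\cite{okz}, and to two unbalanced descriptions at the optimal sum rate~\cite{mkoz}. For receivers that obtain either a fixed number of descriptions or all of them, it was found in~\cite{moz} to be optimal on uniform sampling patterns, while binning was used for the other patterns.

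A difficulty in going further is that the rate-distortion region itself is known in few cases. For two descriptions it is known for stationary Gaussian sources~\cite{ctd} and for memoryless vector Gaussian sources~\cite{wv}. For $K$ descriptions with individual and central receivers, Wang and Viswanath~\cite{wv} found the sum rate of a memoryless vector source. Chen~\cite{chen} found the whole rate region of a memoryless scalar source, and also treated a hierarchy of nested receivers. For the corresponding vector region, an outer bound was given in~\cite{zko} and shown to be tight under additional conditions. Xu, Chen and Wang~\cite{xcw} allowed the receivers to form an arbitrary tree and found the minimum \emph{sum} rate of a memoryless vector source. Their work is the closest to ours. When all subsets have receivers, the problem is open, although approximations within a constant are available for symmetric distortions~\cite{tmd}.

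This leads to the following question: for which families of receivers does noise shaping achieve the \emph{whole} rate-distortion region, and what is that region?

We answer it for all families in which each description has its own receiver. If the receivers form a tree, we determine the region for every stationary Gaussian source with any number of components, and we show that a Delta-Sigma quantizer achieves all of it. To our knowledge the region is new already for a white scalar source with a general tree, and for a vector or colored source with only individual and central receivers and $K\geq3$. If the receivers do not form a tree, the scheme is not optimal.

Several of our tools come from earlier work. The converse conditions on noisy copies of the source, as Ozarow did, and orders the descriptions by their weights, as in~\cite{chen,zko}. In~\cite{xcw} there is one noisy copy per node of the tree. This does not suffice for unequal weights, since the order of the weights may cut across the tree. We use one copy per \emph{pair} of a node and a description in it, and tie these copies together by a fixed-point equation. The resulting terms are compared by integrating along a path of noise covariances, a method familiar from~\cite{lv}; a related three-term inequality appears in~\cite{zko}. On the coding side we use successive quantization as in~\cite{ctbh} and prediction as in~\cite{zke,okz}. To avoid time-sharing we let the order of quantization depend on frequency, by means of frequency-dependent delays. Offsets between users play a similar role in multiple access~\cite{rimoldi}.

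Section~\ref{sec:dsq} describes the quantizer, and Section~\ref{sec:md} states the main theorem. The supporting lemmas are in Section~\ref{sec:analysis} and the proof is in Section~\ref{sec:proof}. Section~\ref{sec:nontree} treats receivers that do not form a tree, and Section~\ref{sec:concl} concludes.

\section{Dithered Delta-Sigma Quantization}\label{sec:dsq}
Logarithms are natural and $[j]=\{1,\dots,j\}$. For a matrix $A$ we write $|A|$ for the determinant and $A^*$ for the conjugate transpose, and $\preceq$ is the positive semidefinite order. The error covariance of the conditional mean of $X$ given $U$, averaged over $U$, is $\Cov(X|U)$. Complex Gaussian vectors are circularly symmetric. The source $\{X_n\}$ is a zero-mean stationary Gaussian process in $\mathbb{R}^m$ with an integrable spectral density matrix $S_X(\omega)$, which may be singular.

\subsection{Preliminaries: Entropy-Coded Dithered Quantization}
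Let $Q_L$ be an $L$-dimensional lattice quantizer with normalized second moment $G_L$. Let $z$ be a dither, uniform over the basic cell, drawn afresh for each use and known to the decoders. An input $a$ is reproduced as $Q_L(a+z)-z=a+e$. The error $e$ is uniform over the reflected cell and independent of $a$ and of everything that precedes it, and~\cite{zf92}
\begin{equation}\label{eq:ecdq}
H(Q_L(a+z)\,|\,z)=h(a+e)-h(e).
\end{equation}
We use lattices for which $e$ has covariance $I_L$. There are such lattices with $2\pi\ee G_L\to1$ as $L\to\infty$~\cite{zf96}. If the components of $a+e$ have variance $v$, then by~(\ref{eq:ecdq}) the rate per dimension is at most
\begin{equation}\label{eq:ecdqrate}
\tfrac12\log v+\tfrac12\log(2\pi\ee G_L).
\end{equation}

\subsection{Multiphase Delta-Sigma Quantization}
The quantizer runs at $K$ times the sample rate of the source, so it is used $Km$ times for each source vector. We call these uses the \emph{phases}. The system is specified by two real matrix filters with finite impulse response (FIR): a $Km\times m$ interpolation filter $b$, and a causal $Km\times Km$ noise-shaping filter $c$ whose zeroth tap is lower triangular with unit diagonal. At time $n$ the entries of
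\[
(b*X)_n+(c*e)_n-e_n
\]
are quantized in turn, where $e_n\in\mathbb{R}^{Km}$ collects the errors. Each entry involves only errors that are already known. The output is
\begin{equation}\label{eq:model}
u=b*X+c*e,
\end{equation}
where $e$ is white, of unit variance, and independent of $X$.

For $L>1$, we run $L$ copies of the loop on $L$ long consecutive blocks of the source and quantize corresponding entries jointly~\cite{zke,oz}. We compute rates and distortions in steady state. Since all filters are FIR, the ends of a block affect only a bounded number of samples.

\section{Multiple-Description Coding}\label{sec:md}
\subsection{MD Delta-Sigma Quantization}
Write $u=(u_1,\dots,u_K)$, where each $u_j$ has $m$ phases. Description $j$ consists of the lattice points of the phases of $u_j$, each entropy coded on its own given its dither. A receiver that obtains the descriptions in $T\subseteq[K]$ applies an FIR filter to $u_T=(u_j)_{j\in T}$. The scheme of~\cite{oz} is the case $m=1$, $K=2$, with $b$ and $c$ the polyphase forms of a lowpass interpolator and of a scalar noise-shaping filter.

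\subsection{The MD Rate-Distortion Region}
Let $K\geq2$, and let $\cT$ be the family of nonempty subsets of $[K]$ that have a receiver. We call $\cT$ a \emph{tree} if any two of its members are nested or disjoint. We may then assume that $\cT$ contains $[K]$ and all singletons, since these sets can be added with vacuous constraints.

A code of length $n$ maps $X_1,\dots,X_n$ and common randomness $Z$, independent of the source, to discrete messages $M_1,\dots,M_K$. It achieves $(R,D)=((R_j),(D_T))$ if $H(M_j|Z)\leq nR_j$ for all $j$, and if for each $T\in\cT$ some reconstruction from $(M_T,Z)$ has time-averaged error covariance $\preceq D_T$. Fixed-rate deterministic codes are a special case. Let $\cR$ be the closure of the set of achievable tuples. Let $\cR_{\Delta\Sigma}\subseteq\cR$ be the closure of the set achieved by the Delta-Sigma scheme, over all filters and all $L$.

A \emph{test channel} for a vector $X\sim\CN(0,\Sigma)$ in $\mathbb{C}^d$ consists of a permutation $\sigma$ of $[K]$ and complex $d\times d$ matrices $B_j,C_{ji}$. Its outputs are
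\begin{equation}\label{eq:tc}
U_j=B_jX+E_j+\sum_{i:\,\sigma_i<\sigma_j}C_{ji}E_i ,
\end{equation}
where the $E_j$ are independent $\CN(0,I)$ vectors, independent of $X$. Put
\[
\rho_j=\log|\Cov(U_j)|,\qquad \Delta_T=\Cov(X|U_T).
\]
Given weights $\alpha_j>0$ and $\Pi_T\succeq0$, the \emph{cost} of the channel is $\sum_j\alpha_j\rho_j+\sum_T\tr\Pi_T\Delta_T$. We denote the infimum of the cost by $J(\Sigma)$.

An \emph{assignment} attaches a test channel for $\Sigma=S_X(\omega)$ to each frequency. It must be measurable, use finitely many parameter values $(\sigma,B,C)$, and use the same $\sigma$ and the conjugate matrices at $-\omega$. Let $\cR_G$ be the closure of the set of $(R,D)$ such that, for some assignment,
\begin{equation}\label{eq:RG}
R_j\geq\av\tfrac12\rho_j(\omega)\,d\omega,\qquad D_T\succeq\av\Delta_T(\omega)\,d\omega .
\end{equation}

\subsection{Main Theorem}
\begin{theorem}\label{th:main}
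Let $\cT$ be a tree. For every stationary Gaussian source as above,
\[
\cR_{\Delta\Sigma}=\cR=\cR_G .
\]
For all $\alpha_j>0$ and real symmetric $\Pi_T\succeq0$,
\begin{equation}\label{eq:support}
\inf_{(R,D)\in\cR}\Big\{2\sum_j\alpha_jR_j+\sum_{T}\tr\Pi_TD_T\Big\}=\av J(S_X(\omega))\,d\omega .
\end{equation}
Moreover, for each $(R,D)\in\cR$ and $\epsilon>0$ there are FIR filters with which, for every $L$, the Delta-Sigma scheme has rates at most $R_j+\epsilon+\frac m2\log(2\pi\ee G_L)$ and distortions at most $D_T+\epsilon I$.
\end{theorem}

For a scalar source, each description thus pays the space-filling loss of one quantizer, at every point of the region. The next section develops the lemmas from which the theorem follows.

\section{Asymptotic Characterization and Performance Analysis}\label{sec:analysis}
\subsection{Frequency Interpretation: Ordering by Delay}
An assignment may quantize description 1 first in one band and description 2 first in another. A causal loop can do this if, in each band, the descriptions that come later are delayed. The following lemma holds for any family $\cT$.

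\begin{lemma}\label{lem:realize}
The last statement of Theorem~\ref{th:main} holds for every $(R,D)\in\cR_G$. In particular, $\cR_G\subseteq\cR_{\Delta\Sigma}$.
\end{lemma}

\begin{IEEEproof}
It suffices to treat a point that satisfies~(\ref{eq:RG}). Set $C_{jj}=I$, and $C_{ji}=0$ when $\sigma_i>\sigma_j$. Let $U$ be the stationary process obtained by passing $X$ and unit white noise through the frequency responses $B(\omega)$ and $C(\omega)$. The spectrum $\Phi_j$ of $U_j$ is integrable, $\Phi_j\succeq I$, and $\log|\Phi_j|=\rho_j$.

By the Wiener--Masani formula~\cite{wm}, the infimum of $\log|\Cov(P*U_j)|$ over causal FIR filters $P$ with zeroth tap $I$ is $\av\rho_j\,d\omega$. Take a nearly optimal $P$, and multiply it by the unit lower triangular matrix that decorrelates the components of its output. This gives a filter $P_j$ with
\begin{equation}\label{eq:pred}
\sum_{a=1}^m\tfrac12\log\Var\big((P_j*U_j)_a\big)\leq R_j+\epsilon/2 .
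\end{equation}
For each $T$, choose also a filter $\Gamma_T$ with bounded frequency response that estimates $X$ from $U_T$ with error covariance $\preceq D_T+\frac\epsilon2I$.

For an integer $q$, put $\phi_j(\omega)=\ee^{-\ii q\sigma_j(\omega)\omega}$. Replace $B_j$ by $\phi_jB_j$ and $C_{ji}$ by $\phi_j\bar\phi_iC_{ji}$, and call the new output $\tilde U$. Its joint spectrum with $X$ is that of the process $(\phi_jU_j)_j$. Hence~(\ref{eq:pred}) holds for $\tilde U$, and the decoder $\Gamma_T\diag(\bar\phi_j)$ has the same error as before. The diagonal blocks of the noise filter are still $I$. For $i\neq j$,
\[
\phi_j\bar\phi_iC_{ji}=\sum_{l=1}^{K-1}\ee^{-\ii ql\omega}\,C_{ji}(\omega)\,\mathbf{1}\{\sigma_j(\omega)-\sigma_i(\omega)=l\}.
\]
The impulse response of the $l$th term is a fixed square-summable sequence delayed by $ql$. Its energy at lags $\leq0$ therefore tends to zero as $q\to\infty$.

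Taking $q$ large and then approximating, we find FIR filters $\hat B$ and $\hat C$, with $\hat C-I$ strictly causal, whose output $\hat U$ is as close to $\tilde U$ in mean square as we please. The norms of $P_j$ and of the decoders do not depend on $q$. So we can keep the change in~(\ref{eq:pred}) and in the distortions below $\epsilon/4$.

Now let $b=\diag(P_j)\hat B$ and $c=\diag(P_j)\hat C$. These filters are real, and the zeroth tap of $c$ is unit lower triangular. By~(\ref{eq:model}), the output $u_j$ has the second-order statistics of $P_j*\hat U_j$, so~(\ref{eq:ecdqrate}) gives the stated rates. The determinant of $P_j$ is a polynomial with constant term one, so $P_j$ is invertible at almost every frequency. Hence $P_j*\hat U_j$ and $\hat U_j$ have the same closed linear span, and FIR decoders attain the stated distortions.
\end{IEEEproof}

\subsection{Adding One Description}
In the rest of this section $W\sim\CN(0,I)$ is a single vector in $\mathbb{C}^d$, and all covariances and weights are Hermitian. We write $Y(N)$ for $W$ plus $\CN(0,N)$ noise that is independent of $W$ and of all descriptions.

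Consider one new description $U$, which is to serve a chain of $r+1$ receivers, $r\geq1$. They already hold $V_0,\dots,V_r$, where $V_0$ is empty and each $V_k$ is a function of $V_{k+1}$. Given $N_0\succeq\dots\succeq N_r=0$, let $Y_k=Y(N_k)$, where $Y_{k-1}$ is obtained from $Y_k$ by adding independent noise.

\begin{lemma}\label{lem:chain}
If $I(U;W,V_r)<\infty$, then
\begin{equation}\label{eq:chain}
I(U;W,V_r)\geq I(U;Y_0)+\sum_{k=1}^r\big[I(U;Y_k|V_k)-I(U;Y_{k-1}|V_k)\big].
\end{equation}
Equality holds if $U$ and $V_{k+1}$ are independent given $(Y_k,V_k)$ for all $k<r$.
\end{lemma}

\begin{IEEEproof}
By the chain rule, $I(U;Y_k,V_k)-I(U;Y_{k-1},V_{k-1})$ equals the $k$th bracket plus $I(U;V_k|Y_{k-1},V_{k-1})$. Sum over $k$ and use $Y_r=W$.
\end{IEEEproof}

Suppose that the variables are jointly Gaussian, with $D_k=\Cov(W|V_k)$ and $D_k'=\Cov(W|U,V_k)$. Then the right side of~(\ref{eq:chain}) is
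\begin{equation}\label{eq:rho}
\rho(N,D')=\sum_{k=0}^r\log\frac{|N_k+D_k|}{|N_k+D_k'|}-\sum_{k=1}^r\log\frac{|N_{k-1}+D_k|}{|N_{k-1}+D_k'|}.
\end{equation}
The bound can be attained whenever
\begin{equation}\label{eq:a}
(N_k+D_k')^{-1}-(N_k+D_k)^{-1}=(N_k+D_{k+1}')^{-1}-(N_k+D_{k+1})^{-1},\qquad 0\leq k<r .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $W$ and the $V_k$ be jointly Gaussian with $D_r\succ0$. Let $D'_0,\dots,D'_r\succ0$ satisfy~(\ref{eq:a}) and $D_r'\preceq D_r$. Then there is a vector $U$, equal to a linear function of $(W,V_r)$ plus independent noise $E\sim\CN(0,I)$, such that $\Cov(W|U,V_k)=D_k'$ for all $k$ and
\[
I(U;W,V_r)=\log|\Cov(U)|=\rho(N,D').
\]
\end{lemma}

\begin{IEEEproof}
Let $\hat W_k=\E[W|V_k]$ and $\hat W_{r+1}=W$. Define
\[
g_r=\big((D_r')^{-1}-D_r^{-1}\big)^{1/2},\qquad g_k=g_{k+1}(N_{k+1}+D_{k+1})(N_k+D_{k+1})^{-1},
\]
and $U=\sum_{k=0}^rg_k(\hat W_{k+1}-\hat W_k)+E$. We claim that
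\begin{equation}\label{eq:reg}
\E[U|Y_k,V_k]=\sum_{l<k}g_l(\hat W_{l+1}-\hat W_l)+g_k(Y_k-\hat W_k).
\end{equation}
This is clear for $k=r$. Assume it for $k+1$. Since $Y_k$ is a noisy version of $Y_{k+1}$, we obtain $\E[U|Y_k,V_{k+1}]$ by substituting
\[
\E[Y_{k+1}-\hat W_{k+1}\,|\,Y_k,V_{k+1}]=(N_{k+1}+D_{k+1})(N_k+D_{k+1})^{-1}(Y_k-\hat W_{k+1}).
\]
The result is $\sum_{l\leq k}g_l(\hat W_{l+1}-\hat W_l)+g_k(Y_k-\hat W_{k+1})$, which is the right side of~(\ref{eq:reg}). It depends only on $(Y_k,V_k)$, so the claim follows.

The same computation shows that, for $k<r$, we have $U=g_kY_k+f_k(V_k)+\xi_k$ with $f_k$ linear and $\xi_k$ independent of $(Y_k,V_{k+1})$. Hence equality holds in~(\ref{eq:chain}). Also, for both $V=V_k$ and $V=V_{k+1}$,
\[
\Cov(Y_k|U,V)^{-1}-\Cov(Y_k|V)^{-1}=g_k^*\Cov(\xi_k)^{-1}g_k .
\]
So the matrices $\Cov(W|U,V_k)$ satisfy~(\ref{eq:a}). The last of them is $(D_r^{-1}+g_r^*g_r)^{-1}=D_r'$. Since~(\ref{eq:a}) determines $D_k'$ from $D_{k+1}'$, they all equal the prescribed matrices.
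\end{IEEEproof}

\begin{remark}
With $g_{-1}=0$ we can write $U=\sum_k(g_k-g_{k-1})(W-\hat W_k)+E$. The new description is thus a quantized combination of the current errors of its receivers. For $r=1$, condition~(\ref{eq:a}) is the one that underlies Ozarow's test channel: the two descriptions become independent once a suitable noisy copy of the source is known.
\end{remark}

Next, give the rate a weight $\alpha$ and the new distortions weights $\Pi_k$. We choose $N$ and $D'$ so that, besides~(\ref{eq:a}),
\begin{align}
&\alpha\big[(N_k+D_k')^{-1}-(N_{k-1}+D_k')^{-1}\big]=\Pi_k,\qquad 1\leq k\leq r,\label{eq:b}\\
&\alpha(N_0+D_0')^{-1}=\Pi_0+\Omega,\qquad D_0'\preceq I,\qquad\Omega\succeq0,\qquad\Omega(I-D_0')=0.\label{eq:c}
\end{align}
The multiplier $\Omega$ accounts for directions in which the description carries no information. The step passes the following weights back to the earlier descriptions:
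\begin{equation}\label{eq:back}
\Pi_k^-=\alpha\big[(N_k+D_k)^{-1}-(N_{k-1}+D_k)^{-1}\big],\qquad 1\leq k\leq r .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:step}
Let $\alpha>0$, $I=D_0\succeq\dots\succeq D_r\succ0$ and $\Pi_0,\dots,\Pi_r\succ0$. The system~(\ref{eq:a}), (\ref{eq:b}), (\ref{eq:c}) has exactly one solution with $N_0\succeq\dots\succeq N_r=0$ and all $D_k'\succ0$. It depends continuously on the $D_k$ and $\Pi_k$. It satisfies $D_0'\succeq\dots\succeq D_r'$, $D_k'\preceq D_k$, $\Pi_k^-\succ0$, and
\begin{equation}\label{eq:budget}
\alpha\big((D_r')^{-1}-D_r^{-1}\big)+\sum_{k=1}^r\Pi_k^-\preceq\sum_{k=0}^r\Pi_k .
\end{equation}
\end{lemma}

\subsection{The Optimum Test Channel for a Tree}
Let $\cT$ be a tree and let all $\Pi_T\succ0$. Number the descriptions so that $\alpha_1\geq\dots\geq\alpha_K>0$. For $j\in T$, let $j^-$ and $j^+$ be the previous and the next element of $T$, when these exist.

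Given any array of weights $\Pi_{j,T}\succ0$, $j\in T\in\cT$, we add the descriptions in the order $1,\dots,K$. Initially every receiver has distortion $I$. At step $j$, the members of $\cT$ that contain $j$ form a chain
\[
\{j\}=T_0\subset T_1\subset\dots\subset T_r=[K].
\]
We apply Lemma~\ref{lem:step} with $\alpha=\alpha_j$, with $\Pi_k=\Pi_{j,T_k}$, and with $D_k$ the current distortion of $T_k$. That distortion is then replaced by $D_k'$. Since $D_k'\preceq D_k$ and the $D_k'$ are ordered, a larger set always has a smaller distortion, so the lemma applies at every step.

For $T=T_k$ we record
\[
D_{j,T}=D_k',\qquad N_{j,T}=N_k,\qquad\bar N_{j,T}=N_{k-1},\qquad\Pi^-_{j,T}=\Pi_k^-,
\]
with the convention $\bar N_{j,\{j\}}=\infty$. Apply Lemma~\ref{lem:gauss} at each step with $V_k=U_{T_k\cap[j-1]}$. This produces a test channel~(\ref{eq:tc}) for $W$ in which $\rho_j$ is given by~(\ref{eq:rho}) and $\Delta_T=D_{\max T,T}$.

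We call the array \emph{consistent} if, for every $T$,
\begin{equation}\label{eq:fixed}
\Pi_{j,T}=\Pi^-_{j^+,T}\quad(j<\max T),\qquad\Pi_{\max T,T}=\Pi_T .
\end{equation}

\begin{lemma}\label{lem:fixed}
A consistent array exists.
\end{lemma}

\begin{IEEEproof}
The right sides of~(\ref{eq:fixed}) define a map on arrays, which is continuous by Lemma~\ref{lem:step}. We find a nonempty compact convex set that it preserves.

Let $\kappa_j=K^{K-j}\max_T\tr\Pi_T$, and consider arrays with $\tr\Pi_{j,T}\leq\kappa_j$. A chain has at most $K$ members, so~(\ref{eq:budget}) gives $\tr\Pi^-_{j^+,T}\leq K\kappa_{j^+}\leq\kappa_j$. These bounds are therefore preserved. Inequality~(\ref{eq:budget}) also bounds the growth of the inverse distortion of $[K]$ at each step. So all distortions lie between $\epsilon_0I$ and $I$, for an $\epsilon_0>0$ that does not depend on the array.

Choose $\epsilon_K,\dots,\epsilon_1>0$ in this order, each below the eigenvalues of all $\Pi_T$, as follows. If $i>j$ and $\Pi_{i,T}\succeq\epsilon_iI$ for all $T\ni i$, the data of step $i$ range over a compact set. On it, the matrices $\Pi^-_{i,T}$ are continuous and positive definite. Take $\epsilon_j$ below their smallest eigenvalue, for all $i>j$.

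The set of arrays with $\Pi_{j,T}\succeq\epsilon_jI$ and $\tr\Pi_{j,T}\leq\kappa_j$ is now mapped into itself, and Brouwer's theorem gives a fixed point.
\end{IEEEproof}

\subsection{A Matching Lower Bound}
Let $M$ be a discrete variable of finite entropy, jointly distributed with $W$, and fix $D\succ0$. We compare $M$ with a Gaussian description of distortion $D$ by means of
\[
\delta(N)=h(Y(N)|M)-\log|\pi\ee(N+D)|=\log\frac{|N+I|}{|N+D|}-I(M;Y(N)).
\]
Set $\delta(\infty)=0$ and $(\infty+D)^{-1}=0$. Given $\Pi\succ0$, call a pair $(N,\bar N)$ \emph{$\alpha$-matched} if
\[
\alpha\big[(N+D)^{-1}-(\bar N+D)^{-1}\big]=\Pi .
\]

\begin{lemma}\label{lem:ext}
Let $(N,\bar N)$ be $\alpha$-matched. Then
\begin{equation}\label{eq:ext1}
\alpha[\delta(N)-\delta(\bar N)]\leq\tr\Pi\big(\Cov(W|M)-D\big).
\end{equation}
If $(N',\bar N')$ is $\alpha'$-matched, with $0<\alpha'\leq\alpha$ and $N'\succeq N$, then $\bar N'\succeq\bar N$ and
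\begin{equation}\label{eq:ext2}
\alpha[\delta(N)-\delta(\bar N)]\leq\alpha'[\delta(N')-\delta(\bar N')].
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $t\succeq0$, let $\Psi(t)$ be the error covariance of $W$ given $M$ and $tW+\zeta$, where $\zeta\sim\CN(0,t)$ is independent. Thus $\Psi(N^{-1})=\Cov(W|M,Y(N))$. Define
\[
\eta(t)=(I+Dt)\Psi(t)(I+tD)-D-DtD .
\]
We first show that $\eta$ is nonincreasing. Let $t'=t+\tau$ with $\tau\succeq0$. The observation at $t'$ is equivalent to the one at $t$ together with $\tau W+\zeta'$, where $\zeta'\sim\CN(0,\tau)$ is independent. Let $\hat W$ be the optimal estimate at $t$. The estimate
\[
\hat W+(D^{-1}+t')^{-1}(\tau W+\zeta'-\tau\hat W)
\]
has error $(D^{-1}+t')^{-1}\big[(D^{-1}+t)(W-\hat W)-\zeta'\big]$. Therefore
\[
(D^{-1}+t')\Psi(t')(D^{-1}+t')\preceq(D^{-1}+t)\Psi(t)(D^{-1}+t)+\tau .
\]
Multiplying by $D$ on both sides gives $\eta(t')\preceq\eta(t)$. In particular, $\eta(t)\preceq\eta(0)=\Cov(W|M)-D$.

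We now use the identity $dI(W;Y(N)|M)=\tr(\Psi(t)\,dt)$, where $t=N^{-1}$. It holds for any complex input with finite second moments~\cite{pv}, and we apply it given each value of $M$. Since $h(Y(N)|M)=I(W;Y(N)|M)+\log|\pi\ee N|$, it gives
\[
d\delta=\tr\big[\big(t-t\Psi(t)t-(N+D)^{-1}\big)\,dN\big].
\]
Change variables to $Q=(N+D)^{-1}$, so that $dN=-(N+D)\,dQ\,(N+D)$. We obtain $d\delta=\tr(\eta\,dQ)$. The correspondence between $t$ and $Q$ preserves the order, so $\eta$ is also nonincreasing as a function of $Q$.

Integrating along the line segment from $(\bar N+D)^{-1}$ to $(N+D)^{-1}$ gives
\begin{equation}\label{eq:path}
\alpha[\delta(N)-\delta(\bar N)]=\int_0^1\tr\Pi\,\eta\big|_{Q=(N+D)^{-1}-x\Pi/\alpha}\,dx .
\end{equation}
Here $\delta$ is continuous at the ends of the segment. At a singular $N$ this follows from data processing and the lower semicontinuity of mutual information. At $\bar N=\infty$ it follows because $I(M;Y)\leq I(W;Y)\to0$.

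The bound $\eta\preceq\eta(0)$ now gives~(\ref{eq:ext1}). For the primed pair,
\[
(N'+D)^{-1}-x\Pi/\alpha'\preceq(N+D)^{-1}-x\Pi/\alpha,\qquad0\leq x\leq1 .
\]
At $x=1$ this says that $\bar N'\succeq\bar N$. Together with~(\ref{eq:path}) and the monotonicity of $\eta$, it gives~(\ref{eq:ext2}).
\end{IEEEproof}

Let $F(\Pi)$ denote the infimum of the cost of test channels for the white vector $W$, with weights $\Pi=(\Pi_T)$. Since $0\preceq\Delta_T\preceq I$, we have, in trace norm,
\begin{equation}\label{eq:lip}
|F(\Pi)-F(\tilde\Pi)|\leq\sum_T\|\Pi_T-\tilde\Pi_T\|_1 .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $\cT$ be a tree. Let the matrices $\Pi_T\succeq0$ be block diagonal with respect to a common partition, with blocks $\Pi_T^{(l)}$. For any discrete $M_1,\dots,M_K$ jointly distributed with $W$,
\[
\sum_j\alpha_jH(M_j)+\sum_T\tr\Pi_T\Cov(W|M_T)\geq\sum_lF(\Pi^{(l)}).
\]
\end{lemma}

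\begin{IEEEproof}
We may assume that the entropies are finite and, by~(\ref{eq:lip}), that $\Pi_T\succ0$. Take a consistent array for each block. Their direct sum is a consistent array for $\Pi$, since all the equations hold block by block. The cost of its test channel is the sum of the costs of the blocks, which is at least $\sum_lF(\Pi^{(l)})$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\sum_j\alpha_j\big(H(M_j)-\rho_j\big)+\sum_T\tr\Pi_T\big(\Cov(W|M_T)-D_{\max T,T}\big)\geq0 .
\end{equation}

Let $\delta_{j,T}$ be the function $\delta$ for $M=M_{T\cap[j]}$ and $D=D_{j,T}$. For $j=\min T$, let $\delta_{j^-,T}=0$, which corresponds to an empty message and $D=I$. Write $\langle\delta\rangle_{j,T}=\delta(N_{j,T})-\delta(\bar N_{j,T})$. Apply Lemma~\ref{lem:chain} with $U=M_j$ and $V_k=M_{T_k\cap[j-1]}$. Each of its terms has the form
\[
I(M_j;Y(N)|V_k)=\log\frac{|N+D_k|}{|N+D_k'|}+\delta_{j^-,T_k}(N)-\delta_{j,T_k}(N).
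\]
Using~(\ref{eq:rho}) and $H(M_j)\geq I(M_j;W,V_r)$, we get
\[
H(M_j)-\rho_j\geq\sum_{T\ni j}\big[\langle\delta_{j^-,T}\rangle_{j,T}-\langle\delta_{j,T}\rangle_{j,T}\big].
\]
Multiply by $\alpha_j$, sum over $j$, and collect the terms that involve the same function $\delta_{j,T}$. The left side of~(\ref{eq:goal}) is then at least the sum, over all pairs $j\in T$, of
\begin{align}
&\alpha_{j^+}\langle\delta_{j,T}\rangle_{j^+,T}-\alpha_j\langle\delta_{j,T}\rangle_{j,T},&&j<\max T,\label{eq:t1}\\
&\tr\Pi_T\big(\Cov(W|M_T)-D_{j,T}\big)-\alpha_j\langle\delta_{j,T}\rangle_{j,T},&&j=\max T.\label{eq:t2}
\end{align}
We show that each of these is nonnegative.

Consider~(\ref{eq:t1}), and take $D=D_{j,T}$ and $\Pi=\Pi_{j,T}$. The pair $(N_{j,T},\bar N_{j,T})$ is $\alpha_j$-matched by~(\ref{eq:b}). The pair $(N_{j^+,T},\bar N_{j^+,T})$ is $\alpha_{j^+}$-matched by~(\ref{eq:back}) and~(\ref{eq:fixed}). Since $\alpha_{j^+}\leq\alpha_j$, Lemma~\ref{lem:ext} applies as soon as $N_{j,T}$ is nondecreasing in $j\in T$.

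We prove this monotonicity from the root downwards. At the root, $N_{j,[K]}=0$ for all $j$. If it holds for a node $T$ that is not a singleton, Lemma~\ref{lem:ext} shows that $\bar N_{j,T}$ is also nondecreasing in $j\in T$. If $T'$ is a child of $T$, then $N_{j,T'}=\bar N_{j,T}$ for \emph{every} $j\in T'$, because $\cT$ is a tree. So it holds for $T'$. Thus all the terms~(\ref{eq:t1}) are nonnegative.

If $T$ is not a singleton, (\ref{eq:t2}) is nonnegative by~(\ref{eq:b}), (\ref{eq:fixed}) and~(\ref{eq:ext1}). If $T=\{j\}$, use~(\ref{eq:c}) and apply~(\ref{eq:ext1}) with $\Pi=\Pi_T+\Omega$. The additional term is harmless, since
\[
\tr\Omega\big(\Cov(W|M_j)-D_{j,T}\big)\leq\tr\Omega(I-D_{j,T})=0 .
\]
This proves~(\ref{eq:goal}).
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
By Lemma~\ref{lem:realize}, $\cR_G\subseteq\cR_{\Delta\Sigma}\subseteq\cR$. It remains to prove~(\ref{eq:support}) and $\cR\subseteq\cR_G$. Fix $\alpha_j>0$ and real symmetric $\Pi_T\succeq0$. Denote the expression in braces in~(\ref{eq:support}) by $\Lambda(R,D)$.

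\subsection{The test-channel region}
The set $\cR_G$ is convex. Indeed, take two assignments and $\theta\in(0,1)$. By Lyapunov's convexity theorem, some measurable subset of $(0,\pi)$ carries exactly the fraction $\theta$ of each of the finitely many integrals in~(\ref{eq:RG}), for both assignments. Use the first assignment on this set and its mirror image, and the second elsewhere.

The cost of a test channel is continuous in $(B,C,\Sigma)$. So $J$ is the infimum over a fixed countable list of channels. Let the list start with $B=0$, $C=I$, whose cost $\sum_T\tr\Pi_TS_X(\omega)$ is integrable. At each $\omega\in(0,\pi)$ use the best of the first $n$ channels, and let $n\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:suppG}
\inf_{\cR_G}\Lambda=\av J(S_X(\omega))\,d\omega .
\end{equation}

\subsection{The converse}
Let $H=S_X^{1/2}$, and write $H^*\Pi H$ for the family $(H^*\Pi_TH)$. At each frequency,
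\begin{equation}\label{eq:JF}
J(S_X)\leq F(H^*\Pi H).
\end{equation}
To see this, take a test channel for $W$ with gains $B_j$, and use the gains $B_jH^\dagger$ on $X=HW$, where $H^\dagger$ is the pseudoinverse. This only removes the terms $B_j(I-H^\dagger H)W$, which are independent of $X$ and of the noises. So neither the rates nor the errors in $X$ increase.

Now take a code of length $n$ that achieves $(R,D)$. Realize the source as the output of the filter $H$ driven by real white Gaussian noise. Take two independent copies of it, and apply the code to $\ell/n$ consecutive blocks of each, where $\ell$ is a multiple of $n$. Regard the two copies, scaled by $1/\sqrt2$, as the real and imaginary parts of a complex process $X^c$. This process is the output of $H$ driven by white $\CN(0,I)$ noise $W^c$.

The combined messages satisfy $H(M_j|Z)\leq2\ell R_j$. Since $\Pi_T$ is real symmetric, receiver $T$ reconstructs $X^c$ with $\Pi_T$-weighted squared error at most $\tr\Pi_TD_T$ per sample.

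Fix $\epsilon\in(0,1)$, and let $H_\epsilon$ be an FIR filter within $\epsilon$ of $H$ in $L^2$. Let $\tilde X$ be the circular convolution of $H_\epsilon$ with $W^c_1,\dots,W^c_\ell$. It agrees with the ordinary convolution at all but a bounded number of times. So for large $\ell$ the same reconstructions describe $\tilde X$ with weighted error at most $\tr\Pi_TD_T+O(\epsilon)$ per sample.

Let $W\sim\CN(0,I)$ be the unitary discrete Fourier transform of $W^c_1,\dots,W^c_\ell$. In terms of $W$, the weights are block diagonal with blocks $H_\epsilon^*\Pi_TH_\epsilon$, evaluated at the frequencies $2\pi l/\ell$. Apply Lemma~\ref{lem:conv} for each value of $Z$ and average. This gives
\[
\Lambda(R,D)+O(\epsilon)\geq\frac1\ell\sum_{l=0}^{\ell-1}F\big(H_\epsilon^*\Pi H_\epsilon\big)\big|_{\omega=2\pi l/\ell}.
\]
Let $\ell\to\infty$ and then $\epsilon\to0$. By~(\ref{eq:lip}) and~(\ref{eq:JF}),
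\[
\Lambda(R,D)\geq\av F(H^*\Pi H)\,d\omega\geq\av J(S_X)\,d\omega .
\]
Together with~(\ref{eq:suppG}) and $\cR_G\subseteq\cR$, this proves~(\ref{eq:support}).

Finally, $\cR_G$ is closed and convex, and it is preserved when rates or distortions are increased. A point of $\cR$ outside $\cR_G$ would thus be strictly separated from it by some $\Lambda$ with $\alpha_j\geq0$ and $\Pi_T\succeq0$. Since rates are nonnegative, the separation persists when the $\alpha_j$ are increased slightly. This contradicts~(\ref{eq:support}) and~(\ref{eq:suppG}). Hence $\cR=\cR_G$, and Lemma~\ref{lem:realize} gives the last statement of the theorem. \hfill\IEEEQED

\begin{remark}
The proof of Lemma~\ref{lem:realize} uses only second-order statistics. The same filters therefore meet the same rate and distortion bounds for every zero-mean stationary source with spectrum $S_X$, Gaussian or not.
\end{remark}

\section{Receivers That Do Not Form a Tree}\label{sec:nontree}
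One would like the equality $\cR_{\Delta\Sigma}=\cR$ to hold for every family of receivers. It does not.

\begin{theorem}\label{th:sharp}
Let the source be scalar and white with unit variance. Suppose that $\cT$ contains all singletons and is not a tree. For each $\gamma\in(0,1)$ there are distortion levels at which the sum rate $\frac32\log\frac1\gamma$ is achievable, whereas every point of $\cR_{\Delta\Sigma}$ has sum rate at least $2\log\frac1\gamma-\log12$.
\end{theorem}

\begin{IEEEproof}
There are $A,B\in\cT$ for which $G_1=A\setminus B$, $G_2=A\cap B$ and $G_3=B\setminus A$ are all nonempty. Pick $i\in G_1$ and $l\in G_3$. Require $D_{\{i\}}=D_{\{l\}}=\gamma$ and $D_A=D_B=\gamma^2$, and let the other distortions be $1$.

The source is successively refinable~\cite{ec}. Send a base layer of rate $\frac12\log\frac1\gamma$ in both $i$ and $l$, and a refinement of the same rate in one description of $G_2$. This meets the constraints with sum rate $\frac32\log\frac1\gamma$.

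Now consider any Delta-Sigma scheme. The output $u_j$ is the sum of a white Gaussian $L$-vector and of independent error vectors, each of entropy power $1/(2\pi\ee G_L)\leq1$. By~(\ref{eq:ecdq}) and the entropy power inequality, $R_j\geq\frac12\log\Var(u_j)$.

Let $U$ be the process~(\ref{eq:model}) with Gaussian errors. It has the same variances and the same linear estimation errors as $u$. Each of its samples contains a fresh unit-variance error, so the entropy rate of $U_{A\cup B}$ given $X$ is at least $\frac12\log2\pi\ee$ per description. Hence
\[
\sum_jR_j\geq\sum_{g=1}^3\bar h(U_{G_g})-\bar h(U_{A\cup B}|X),
\]
where $\bar h$ denotes entropy rate. Write these entropy rates as spectral integrals. At each frequency, let $(X,U)$ now denote the complex Gaussian vector whose covariance is the spectral matrix. By the chain rule, $2\sum_jR_j\geq\av\beta(\omega)\,d\omega$, where
\[
\beta=I(U_{G_2};X)+I(U_{G_1};X,U_{G_2})+I(U_{G_3};X,U_{G_2}).
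\]

Let $\Delta_T=\Var(X|U_T)$, $v=\Delta_{G_2}$ and $s=\max(\Delta_{\{i\}},\Delta_{\{l\}})$. The estimates of $X$ from $U_{G_1}$ and from $U_{G_2}$ make angles with $X$ whose sines are at most $\sqrt s$ and $\sqrt v$. So the sine of the angle between them is at most $\sqrt s+\sqrt v$, which gives
\[
I(U_{G_1};U_{G_2})\geq-\log\big(4\max(s,v)\big).
\]
This bound is trivial if one of the estimates vanishes. We also have $I(U_{G_1};X|U_{G_2})=\log(v/\Delta_A)$. The same holds for $G_3$ and $B$, so
\[
\beta\geq\log\frac{v}{16\,\Delta_A\Delta_B\max(s,v)^2}.
\]
If $v\geq s$, use $v\leq1$. If $v<s$, use $v\geq\Delta_A$. In both cases
\[
\beta\geq-\log(16\Delta_B)-2\log\big(\sqrt{\Delta_A}+\Delta_{\{i\}}+\Delta_{\{l\}}\big).
\]
Since $\av\Delta_T\,d\omega\leq D_T$, Jensen's inequality gives
\[
2\sum_jR_j\geq-\log(16D_B)-2\log\big(\sqrt{D_A}+D_{\{i\}}+D_{\{l\}}\big).
\]
This inequality passes to the closure. At the chosen distortions its right side is $-\log(144\gamma^4)$.
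\end{IEEEproof}

The gap $\frac12\log\frac1\gamma-\log12$ is unbounded as $\gamma\to0$. So, among families that contain all singletons, the Delta-Sigma scheme achieves the whole region for every Gaussian source if and only if the family is a tree.

\section{Conclusions and Discussion}\label{sec:concl}
We determined the Gaussian MD region for every tree of receivers, and showed that a time-invariant noise-shaping loop achieves all of it. This removes from the optimality statement of~\cite{oz} the restrictions to two descriptions, to balanced rates and distortions, and to a white scalar source. It covers in particular the four-description receiver configuration considered there. Our filters are more general than the single scalar filter of~\cite{oz}. We make no claim that they are unique, and we have not bounded the order needed for a given accuracy.

Theorem~\ref{th:sharp} marks the limit of this architecture, but it does not determine $\cR$ for families that are not trees. That problem, which includes three descriptions with all seven receivers, remains open.

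\appendix
\section*{Proof of Lemma~\ref{lem:step}}
\emph{Properties of a solution.} Suppose that~(\ref{eq:a}), (\ref{eq:b}) and~(\ref{eq:c}) hold with $N_0\succeq\dots\succeq N_r=0$ and $N_k+D_k'\succ0$. Rearranging~(\ref{eq:a}) gives
\[
(N_k+D_{k+1}')^{-1}-(N_k+D_k')^{-1}=(N_k+D_{k+1})^{-1}-(N_k+D_k)^{-1}\succeq0 .
\]
Hence $D_k'\succeq D_{k+1}'$. As $N_r=0$, we have $D_r'\succ0$, so all $D_k'\succ0$. By~(\ref{eq:a}), $D_k'\preceq D_k$ implies $D_{k+1}'\preceq D_{k+1}$, and~(\ref{eq:c}) starts the induction. Equation~(\ref{eq:b}) forces $N_{k-1}\succ N_k$, so $\Pi_k^-\succ0$.

Put $\Theta_k=(N_k+D_k')^{-1}-(N_k+D_k)^{-1}$. By~(\ref{eq:a}), (\ref{eq:b}) and~(\ref{eq:back}), $\Pi_k-\Pi_k^-=\alpha(\Theta_k-\Theta_{k-1})$ for $k\geq1$. Summing, we see that~(\ref{eq:budget}) follows from $\alpha\Theta_0\preceq\Pi_0$. By~(\ref{eq:c}), $\Omega\preceq\alpha(N_0+D_0')^{-1}$ and $\Omega^{1/2}(I-D_0')=0$. Therefore
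\[
\Omega^{1/2}(N_0+I)\Omega^{1/2}=\Omega^{1/2}(N_0+D_0')\Omega^{1/2}\preceq\alpha I .
\]
This means that $\Omega\preceq\alpha(N_0+I)^{-1}$, so $\alpha\Theta_0=\Pi_0+\Omega-\alpha(N_0+I)^{-1}\preceq\Pi_0$.

\emph{Existence.} Define
\[
\cL(N,D')=\alpha\rho(N,D')+\sum_{k=0}^r\tr\Pi_kD_k' .
\]
On the cone $N_0\succeq\dots\succeq N_r=0$, let $f(N)$ be the infimum of $\cL$ over all $D'$ with $N_k+D_k'\succ0$ and $D_0'\preceq I$. Substituting $A=N_k+D_k'$ separates the variables:
\begin{align*}
f(N)={}&\psi_0(N_0)+\sum_{k=1}^r\psi_k(N_{k-1}-N_k)-\sum_{k=0}^r\tr\Pi_kN_k\\
&+\alpha\sum_{k=0}^r\log|N_k+D_k|-\alpha\sum_{k=1}^r\log|N_{k-1}+D_k|,
\end{align*}
where
\begin{align*}
\psi_0(N_0)&=\min_{0\prec A\preceq N_0+I}\big\{\tr\Pi_0A-\alpha\log|A|\big\},\\
\psi_k(\nu)&=\inf_{A\succ0}\big\{\tr\Pi_kA+\alpha\log|A+\nu|-\alpha\log|A|\big\},\qquad k\geq1 .
\end{align*}

The first problem is strictly convex, and its optimality condition is~(\ref{eq:c}). The function $\psi_0$ is convex and finite for $N_0\succ-I$, hence locally Lipschitz. On the cone it is at most $\tr\Pi_0$.

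For $\nu\succ0$ the second problem is also strictly convex. Its second derivative in a direction $G\neq0$ is
\[
\alpha\tr(A^{-1}G)^2-\alpha\tr\big((A+\nu)^{-1}G\big)^2>0 .
\]
Its optimality condition is~(\ref{eq:b}). After a congruence by $\Pi_k^{1/2}$, this condition has a solution that commutes with $\nu$. Hence
\[
\psi_k(\nu)=\sum_i\psi(x_i),\qquad\psi(x)=\inf_{a>0}\{a+\alpha\log(1+x/a)\},
\]
where the $x_i$ are the eigenvalues of $\Pi_k^{1/2}\nu\Pi_k^{1/2}$. The formula extends to singular $\nu$ by letting $\nu+\epsilon I$ decrease to $\nu$.

The function $\psi$ is continuous and nondecreasing, with $\psi(0)=0$ and $\psi(x)\leq1+\alpha\log(1+x)$. Treating $a\geq\sqrt x$ and $a<\sqrt x$ separately gives
\begin{equation}\label{eq:sqrt}
\psi(x)\geq\min\{\sqrt x,\ \alpha\log(1+\sqrt x)\}.
\end{equation}

Thus $f$ is continuous on the cone, and $f(N)\leq-\tr\Pi_0N_0+O(\log(2+\|N_0\|))$. So $f$ attains its maximum. Suppose that $N_{k-1}-N_k$ is singular at a maximizer, and add $\epsilon I$ to $N_0,\dots,N_{k-1}$. By~(\ref{eq:sqrt}), $\psi_k$ grows by at least a constant times $\sqrt\epsilon$, while the other terms change by $O(\epsilon)$. This is impossible, so the maximizer lies in the interior of the cone.

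Near the maximizer, the minimizing $D'$ is unique, depends continuously on $N$, and satisfies~(\ref{eq:b}) and~(\ref{eq:c}). By Danskin's envelope theorem, $f$ is differentiable there, with gradient $\nabla_N\cL$ evaluated at this $D'$. The equations $\nabla_{N_k}\cL=0$, $0\leq k<r$, are exactly~(\ref{eq:a}). The first part of the proof shows that $D_k'\succ0$.

\emph{Uniqueness.} Let $(N,D')$ and $(\tilde N,\tilde D')$ be two solutions. Choose jointly Gaussian $W,V_k$ with $\Cov(W|V_k)=D_k$, by writing $W$ as a sum of independent increments. Lemma~\ref{lem:gauss} gives a description with distortions $D'$ and rate $\rho(N,D')$. Lemma~\ref{lem:chain}, applied with $\tilde N$, bounds this rate from below by $\rho(\tilde N,D')$. The same holds with the roles exchanged.

By~(\ref{eq:b}), (\ref{eq:c}) and strict convexity, $D'$ is the unique minimizer of $\cL(N,\cdot)$, and $\tilde D'$ is that of $\cL(\tilde N,\cdot)$. Hence
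\[
\cL(N,D')\geq\cL(\tilde N,D')\geq\cL(\tilde N,\tilde D')\geq\cL(N,\tilde D')\geq\cL(N,D').
\]
Equality holds throughout, so $D'=\tilde D'$. Then~(\ref{eq:b}) determines $N_{r-1},\dots,N_0$ in turn, and~(\ref{eq:c}) determines $\Omega$.

\emph{Continuity.} By~(\ref{eq:budget}) and~(\ref{eq:c}),
\[
\Big(D_r^{-1}+\frac1\alpha\sum_i\Pi_i\Big)^{-1}\preceq D_k'\preceq I,\qquad0\preceq N_k\preceq\alpha\Pi_0^{-1},\qquad0\preceq\Omega\preceq\alpha(D_0')^{-1}.
\]
So along a convergent sequence of admissible data with an admissible limit, the solutions stay in a compact set on which the $D_k'$ are positive definite. Every limit point solves the limiting system. By uniqueness, the solutions converge. \hfill\IEEEQED

\end{document}
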